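\documentclass[12pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\eps}{\varepsilon}
\newcommand{\midb}{\binom{n}{\lfloor n/2\rfloor}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}

\title{The Sphere-Packing Bound for Antichains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A\subset 2^{[n]}$ be an antichain whose members are pairwise at Hamming distance at least $2r+1$. We prove that $|A|\le(1+o(1))\Sigma(n,2r+1)/V(n,r)$ as $r\to\infty$, uniformly in $n$, where $\Sigma(n,2r+1)$ is the size of the $2r+1$ middle layers and $V(n,r)$ is the size of a ball of radius $r$. With an absolute constant in place of $1+o(1)$, this holds for all $n$ and $r$. Gunby, He, Narayanan and Spiro had found the order of magnitude for fixed $r$. Our bound is what a perfect code would give when intersected with the middle layers, so it cannot be improved by a constant factor without improving Hamming's bound by the same factor.
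\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the interaction between two of the oldest estimates for families of sets: Sperner's bound for antichains and Hamming's bound for error-correcting codes.

We call $A\subset 2^{[n]}$ an \emph{antichain} if none of its members contains another. Sperner~\cite{Sperner} proved that an antichain has at most $\midb$ members. We write $\Sigma(n,k)$ for the number of sets in the $k$ middle layers of $2^{[n]}$, that is, the sum of the $k$ largest binomial coefficients $\binom nj$. This quantity has order $\min\{1,k/\sqrt n\}\,2^n$.

We call $A$ an \emph{$(r,L)$-packing} if every Hamming ball of radius $r$ contains at most $L$ of its members. An $(r,1)$-packing is the same thing as a \emph{distance-$(2r+1)$ code}, and larger values of $L$ correspond to list decoding. Writing $V(n,r)=\sum_{j\le r}\binom nj$, Hamming's sphere-packing bound says that every $(r,L)$-packing satisfies
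\begin{equation}\label{eq:hamming}
|A|\le L\,2^n/V(n,r).
\end{equation}
For $L=1$, fixed $r$ and suitable large $n$, BCH codes come within a factor of about $r!$ of this bound; see~\cite{MS}.

Antichain codes appear in coding theory as error-correcting unordered codes~\cite{BB}. Gunby, He, Narayanan and Spiro~\cite{GHNS} proved that, for fixed $r$, an antichain which is a distance-$(2r+1)$ code has size $O_r(2^nn^{-r-1/2})$. This is the right order in $n$, and we know of no later improvement. The implied constant in their proof has order $r(2r)^{3r}$, so the bound it gives is weaker than~\eqref{eq:hamming} once $r$ exceeds a constant multiple of $\log n/\log\log n$.

To see what one should hope for, take any distance-$(2r+1)$ code $C$. By averaging, some translate $\{c\sd x:c\in C\}$ has at least
\begin{equation}\label{eq:lower}
|C|\cdot\Sigma(n,2r+1)/2^n
\end{equation}
members in the $2r+1$ middle layers. These members form an antichain, since comparable sets in those layers are within distance $2r$. (The same construction with one layer is in~\cite{GHNS}.) If $C$ meets Hamming's bound, then~\eqref{eq:lower} equals $\Sigma(n,2r+1)/V(n,r)$. Our main result is that, asymptotically, no antichain code does better.

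\begin{theorem}\label{thm:main}
For every $\gamma>0$ there is an $r_0$ such that the following holds for all $r\ge r_0$ and all $n,L\ge1$. If $A\subset 2^{[n]}$ is an antichain and an $(r,L)$-packing, then
\[
|A|\le(1+\gamma)\,L\,\frac{\Sigma(n,2r+1)}{V(n,r)}.
\]
With an absolute constant in place of $1+\gamma$, the same bound holds for all $r\ge1$.
\end{theorem}

In particular, an antichain which is a distance-$(2r+1)$ code has size $O(r\cdot r!\,2^nn^{-r-1/2})$ for all $r\le\sqrt n$, with an absolute implied constant, and it has size at most
\[
(2+o(1))\,r\midb\Big/\binom nr
\]
if $r\to\infty$ and $r=o(\sqrt n)$. By~\eqref{eq:lower}, any improvement of the constant $2$ would improve Hamming's bound for ordinary codes by a constant factor, and we know of no such improvement for $r=o(\sqrt n)$. When $r/\sqrt n\to\infty$, \eqref{eq:lower} shows that the antichain condition costs only a factor of $1+o(1)$. We do not, of course, close the gap between Hamming's bound and the best known codes; for large $r$, that is now the only gap left.

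For bounded $r$ we use a direct double count, which also gives a short proof of the theorem of~\cite{GHNS}.

\begin{theorem}\label{thm:fixed}
Fix $r\ge1$. If $A\subset2^{[n]}$ is an antichain and an $(r,L)$-packing, then as $n\to\infty$, uniformly in $L$,
\[
|A|\le(2^{r+1}+o(1))\,L\midb\Big/\binom nr .
\]
\end{theorem}

For $r=L=1$ the constant here is $4$, while Hamming codes and~\eqref{eq:lower} give $3$ when $n+1$ is a power of two. We do not know the true constant, but lowering $4$ would improve another classical bound. Indeed, deleting a coordinate from a distance-$4$ code in a middle layer of $2^{[n+1]}$ gives an antichain of the same size which is a distance-$3$ code, and Johnson's bound~\cite{Johnson} for the former is $(4+o(1))\midb/n$.

For larger $L$, we can show without any assumption about codes that the order of magnitude in Theorem~\ref{thm:main} and the constant $4$ are both optimal.

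\begin{proposition}\label{prop:sharp}\leavevmode
\begin{enumerate}
\item[(i)] If $n\ge4$, $r\le\sqrt n$ and $r\log_2(n+1)\le L\le n$, then some antichain in $2^{[n]}$ is an $(r,L)$-packing of size at least $L\Sigma(n,2r+1)/(160V(n,r))$.
\item[(ii)] If $L/\log n\to\infty$ and $L=o(n)$, then some antichain in $2^{[n]}$ is a $(1,L)$-packing of size $(4-o(1))L\midb/n$.
\end{enumerate}
\end{proposition}

The motivation in~\cite{GHNS} came from Littlewood--Offord theory. Suppose that no signed sum of between $1$ and $2r$ of the real numbers $v_1,\dots,v_n$ vanishes. As observed there, after a change of signs the sets $x$ with a given value of $\sum_{i\in x}v_i$ form an antichain and a distance-$(2r+1)$ code. Theorem~\ref{thm:main} therefore gives the corresponding case of Hal\'asz's inequality~\cite{Halasz} uniformly in $r$.

\section{Proof of the main result}

We first fix some notation. Random subsets of $[n]$ are written in bold, $d(x,y)=|x\sd y|$, and $t_+=\max\{t,0\}$. Given an antichain $A$, let $U$ be the family of sets that strictly contain some member of $A$. This is an up-set. For each $a\in A$, every proper superset of $a$ lies in $U$ and no subset of $a$ does.

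We begin with Theorem~\ref{thm:fixed}, whose proof shows what has to be overcome. Like the argument in~\cite{GHNS}, it finds many boundary pairs near each member of $A$.

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
By Hoeffding's inequality, we may discard the members of $A$ whose size differs from $n/2$ by more than $n^{2/3}$. The number of edges of the hypercube with exactly one end in $U$ is
\[
\sum_{y\in U}(2|y|-n)\le\sum_{|y|>n/2}(2|y|-n)=\lceil n/2\rceil\midb .
\]
Choose $a\in A$, distinct $i_1,\dots,i_r\in a$ and distinct $j_1,\dots,j_r\notin a$. There are $(1+o(1))|A|(n/2)^{2r}$ such choices. Starting from $a\cup\{j_1,\dots,j_r\}$, delete $i_1,j_r,i_2,j_{r-1},\dots,i_r,j_1$ in this order. The resulting path starts in $U$ and ends outside it, so it uses a boundary edge. One end $x$ of this edge is reached after an even number of deletions, and so has $d(x,a)=r$.

Given the edge, there are two choices for $x$ and then at most $L$ for $a$. The $r$ elements of $x\sd a$ can be assigned their indices in at most $r!$ ways, the direction of the edge determines one more of the $2r$ elements, and each of the other $r-1$ can be chosen in at most $(1+o(1))n/2$ ways. Hence
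\[
|A|(n/2)^{2r}\le(2+o(1))\,L\,r!\,(n/2)^{r}\midb ,
\]
as required.
\end{proof}

The factor $2^r$ arises because the path visits sets obtained from $a$ by additions alone, and these make up only about a $2^{-r}$ fraction of the sphere around $a$. To avoid the loss, we apply random noise to $A$. Adding about $r$ random elements, deleting about $r$, and flipping about $r$ produce three densities with the same Fourier coefficients, each in its own biased basis. The first is concentrated on $U$, the second on its complement, and the third is controlled by the packing condition. This use of the directed noise operator follows Lifshitz~\cite{Lifshitz}; see~\cite{KLLM} for its history and~\cite{ODonnell} for the standard facts about Fourier analysis that we use.

The sharp constant needs one more ingredient, namely that a smoothed packing cannot have a large gradient where it is nearly perfect. This is our main lemma, Lemma~\ref{lem:gradient}. It is modelled on Hamilton's gradient estimate~\cite{Hamilton} for bounded positive solutions of the heat equation.

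The packing condition will mostly be used in the following form, which is a weighted version of Johnson's bound~\cite{Johnson}.

\begin{lemma}\label{lem:count}
If $A\subset2^{[n]}$ is an $(r,L)$-packing, $y\subset[n]$ and $t>0$, then
\[
\sum_{a\in A:\,d(a,y)\ge r}t^{d(a,y)}\le L(1+t)^{n+r}\Big/\binom{n+r}{r}.
\]
\end{lemma}

\begin{proof}
Let $\tau\ge r$. Each $a$ at distance $\tau$ from $y$ is at distance $r$ from at least $\binom\tau r$ of the sets at distance $\tau-r$ from $y$. So the number of such $a\in A$ is at most
\[
L\binom n{\tau-r}\Big/\binom\tau r=L\binom{n+r}{\tau}\Big/\binom{n+r}r .
\]
Now multiply by $t^\tau$ and sum.
\end{proof}

For the next three lemmas, fix $\delta\in(0,1)$ and $M\ge1$, and consider a sequence of $(r,L)$-packings $A\subset2^{[n]}$ with $r\to\infty$ and $r^2\le Mn$. Asymptotic notation refers to this sequence, implied constants may depend on $\delta$ and $M$, and we always assume that $r$ is large. Put
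\[
R=\lceil(1+\delta)r\rceil,\qquad \lambda=(1+2\delta)r,\qquad \theta=\frac\lambda n,\qquad \rho=\frac{1-\theta}{1+\theta},\qquad \eps=\frac{2\theta}{1+\theta^2},
\]
so that $\rho^2=(1-\eps)/(1+\eps)$. Also put
\[
g=\one_A,\qquad \alpha=\frac{|A|}{2^n},\qquad \kappa=L(1+\theta)^r\Big/\binom{n+r}r .
\]
For $s\subset[n]$, let $\chi_s(x)=\prod_{i\in s}(2x_i-1)$, where $x_i$ indicates whether $i\in x$, and let
\[
\sigma_s=|s|\log(1/\rho)=(2+o(1))\theta|s|.
\]
Inner products and Fourier coefficients $\hat\varphi(s)=\langle\varphi,\chi_s\rangle$ refer to the uniform measure.

Let $\bb$ contain each element of $[n]$ independently with probability $\theta/(1+\theta)$. We define a noise operator and its truncation by
\[
P\varphi(y)=\E\,\varphi(y\sd\bb),\qquad K\varphi(y)=\E\big[\varphi(y\sd\bb)\one(|\bb|\ge R)\big].
\]
By Chebyshev's inequality, $\xi=\Prob[|\bb|<R]=o(1)$. We have $P\chi_s=e^{-\sigma_s}\chi_s$ and $K\chi_s=k_s\chi_s$, where $|k_s|\le1$ and $|k_s-e^{-\sigma_s}|\le\xi$.

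\begin{lemma}\label{lem:gradient}
We have $\sum_s(1+\sigma_s/2)\,k_s^2\,\hat g(s)^2\le(1+o(1))\kappa\alpha$.
\end{lemma}

\begin{proof}
Let $h=Kg/\kappa$. With $B=\kappa(1+\theta)^n$, we have
\[
h(y)=\frac1B\sum_{a\in A:\,d(a,y)\ge R}\theta^{d(a,y)}.
\]
Define $h^*$ in the same way with $r$ in place of $R$. Then $0\le h\le h^*\le1$ by Lemma~\ref{lem:count}, and $\E h^*\le\E[Pg]/\kappa=\alpha/\kappa$.

Fix $y$ with $h(y)>0$, and for now write $h$ for $h(y)$. Choose a member $a$ of $A$ with $d(a,y)\ge R$, with probability proportional to $\theta^{d(a,y)}$, and let $\bc=a\sd y$. Put
\[
q_i=\Prob[i\in\bc]/\theta,\qquad J=J(y)=\theta\sum_i(q_i-1)_+^2 .
\]
Let $u=R-r$, so that $u\ge\delta\lambda/3$. If $s\subset\bc$ and $|s|\le u$, then $a$ is at distance $|\bc|-|s|\ge r$ from $y\sd s$. Applying Lemma~\ref{lem:count} at $y\sd s$ with parameter $t\theta$, we get
\begin{equation}\label{eq:moments}
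h\,\E\big[\one(s\subset\bc)\,t^{|\bc|-|s|}\big]\le\theta^{|s|}\Big(\frac{1+t\theta}{1+\theta}\Big)^{n+r}\le\theta^{|s|}e^{2(t-1)\lambda}
\end{equation}
whenever $|s|\le u$ and $t\ge1$. In particular, $\Prob[s\subset\bc]\le\theta^{|s|}/h$ for such $s$, and $q_i\le1/h$.

\begin{claim}\label{cl:entropy}
Fix $C\ge1$. If $h\ge\lambda^{-4}$ and $0\le w_i\le\min\{C,(q_i-1)_+\}$ for all $i$, then
\[
\theta\sum_i\big(q_i\log(1+w_i)-w_i\big)\le\log(1/h)+e^{-\lambda}.
\]
\end{claim}

\begin{proof}
Write $w^s=\prod_{i\in s}w_i$ and $\beta=\theta\sum_iw_i$. Every subset of $\bc$ with more than $u$ elements contains one with exactly $u$, so
\[
\prod_{i\in\bc}(1+w_i)\le\sum_{s\subset\bc,\,|s|\le u}w^s+\sum_{s\subset\bc,\,|s|=u}w^s(1+C)^{|\bc|-u}.
\]
By~\eqref{eq:moments} with $t=1$ and with $t=1+C$,
\[
h\,\E\prod_{i\in\bc}(1+w_i)\le e^\beta+e^{2C\lambda}\beta^u/u!\le e^\beta+e^{2C\lambda}(e\beta/u)^u .
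\]
Since $u\ge\delta\lambda/3$, there is a constant $c=c(\delta,C)>0$ such that the last term is at most $e^{-\lambda}$ whenever $\beta\le c\lambda$. In that case the right side is at most $e^\beta(1+e^{-\lambda})$, and the claim follows from Jensen's inequality, because
\[
\E\log\prod_{i\in\bc}(1+w_i)=\theta\sum_iq_i\log(1+w_i).
\]

It remains to rule out $\beta>c\lambda$. If this held, we could scale $w$ down until $\beta=c\lambda$, keeping the hypotheses. For the scaled weights, $q_i\ge1+w_i$ whenever $w_i>0$, so
\[
q_i\log(1+w_i)-w_i\ge(1+w_i)\log(1+w_i)-w_i\ge w_i^2/(2+2C).
\]
Also $\theta\sum_iw_i^2\ge\beta^2/(\theta n)=c^2\lambda$ by Cauchy--Schwarz. The case already proved then gives $c^2\lambda/(2+2C)\le4\log\lambda+1$, which is false for large $r$.
\end{proof}

\begin{claim}\label{cl:pointwise}
We have $h^2J\le2h(1-h)+2e^{-\lambda}h+\lambda^{-4/3}h\,\E|\bc|$.
\end{claim}

\begin{proof}
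Fix an absolute constant $h_0\in(0,1/27)$ such that
\begin{equation}\label{eq:h0}
3/2+2t^{1/3}(\log(1/t)+1)\le2(1-t)\qquad\text{for }0<t\le h_0.
\end{equation}

Suppose first that $h\ge h_0$, and put $\zeta=1/h-1$. If $\zeta=0$ then $J=0$, so assume $\zeta>0$. For $1<q\le1+\zeta$, Taylor's formula gives
\[
\frac{q\log q-q+1}{(q-1)^2}=\int_0^1\frac{1-t}{1+t(q-1)}\,dt\ge\int_0^1\frac{1-t}{1+t\zeta}\,dt\ge\frac12\int_0^1\frac{dt}{1+t\zeta}=\frac{\log(1/h)}{2\zeta},
\]
where the second inequality holds because $1-t$ and $1/(1+t\zeta)$ are both decreasing. Apply Claim~\ref{cl:entropy} with $w_i=(q_i-1)_+$ and $C=1/h_0$. As $\log(1/h)\ge1-h=h\zeta$, we obtain $J\le2\zeta+2e^{-\lambda}/h$, which is enough.

Now suppose that $h<h_0$. Let $Q=h^{-2/3}\ge9$ and $v=\{i:q_i>Q\}$, and let $\nu=\E|\bc\cap v|=\theta\sum_{i\in v}q_i\ge\theta Q|v|$. By convexity and~\eqref{eq:moments} for pairs,
\[
\nu(\nu-1)\le\E\big[|\bc\cap v|(|\bc\cap v|-1)\big]\le(\theta|v|)^2/h\le h^{1/3}\nu^2\le\nu^2/3 .
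\]
Hence $\nu\le3/2$, and the indices in $v$ contribute at most $\nu/h\le3/(2h)$ to $J$.

If $h<\lambda^{-4}$, then the other indices contribute at most $Q\theta\sum_iq_i=Q\,\E|\bc|$ to $J$, and $h^2Q\le\lambda^{-4/3}h$. If $h\ge\lambda^{-4}$, take $w_i=(q_i-1)_+/Q\le1$ for $i\notin v$ and $w_i=0$ for $i\in v$. Whenever $w_i>0$ we have $q_i=1+Qw_i$, so
\[
q_i\log(1+w_i)-w_i\ge(Q\log2-1/2)w_i^2\ge Qw_i^2/2.
\]
By Claim~\ref{cl:entropy}, the indices outside $v$ then contribute $Q^2\theta\sum_iw_i^2\le2Q(\log(1/h)+1)$ to $J$. In both cases, \eqref{eq:h0} finishes the proof.
\end{proof}

We now let $y$ be uniformly random, setting all the $q_i$ and $J$ to zero when $h(y)=0$. The average over $y$ of $h(y)\E|\bc|$ is at most $(\alpha/\kappa)\E|\bb|\le\lambda\alpha/\kappa$. So Claim~\ref{cl:pointwise} gives
\begin{equation}\label{eq:averaged}
\E[h^2J]\le2\,\E[h(1-h)]+o(\alpha/\kappa).
\end{equation}
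Splitting the sum that defines $h(y\sd\{i\})$ according to whether $i\in a\sd y$, and using $R-1\ge r$, we find that $h(y\sd\{i\})\le q_ih(y)+\theta h^*(y)$. Thus
\[
\big(h(y\sd\{i\})-h(y)\big)_+\le h(y)(q_i-1)_++\theta h^*(y).
\]
Since $\theta\sum_i\E(\theta h^*)^2\le\lambda\theta^2\alpha/\kappa=o(\alpha/\kappa)$, Minkowski's inequality and~\eqref{eq:averaged} give
\[
2\theta\sum_s|s|\,\hat h(s)^2=\theta\sum_i\E\big(h(y\sd\{i\})-h(y)\big)_+^2\le2\,\E[h(1-h)]+o(\alpha/\kappa).
\]
Therefore
\[
\sum_s(1+\sigma_s/2)\hat h(s)^2\le\E h^2+\E[h(1-h)]+o(\alpha/\kappa)\le(1+o(1))\alpha/\kappa,
\]
and the lemma follows because $\hat h(s)=k_s\hat g(s)/\kappa$.
\end{proof}

We turn to directed noise. Let $\bx$ be a uniformly random subset of $[n]$. Obtain $\by$ from $\bx$ by adding each missing element with probability $\eps$, and obtain $\bz$ from $\bx$ by deleting each element with probability $\eps$, all independently. Then $\bz\subset\bx\subset\by$, and the laws $\mu_+$ of $\by$ and $\mu_-$ of $\bz$ are the product measures with biases $p_\pm=(1\pm\eps)/2$. The functions
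\[
\chi^\pm_s(x)=\prod_{i\in s}\frac{x_i-p_\pm}{\sqrt{p_\pm(1-p_\pm)}}
\]
form an orthonormal basis of $L^2(\mu_\pm)$. A calculation in one coordinate shows that
\begin{equation}\label{eq:directed}
\E[\chi_s^+(\by)\mid\bx]=\E[\chi_s^-(\bz)\mid\bx]=\rho^{|s|}\chi_s(\bx)=e^{-\sigma_s}\chi_s(\bx).
\end{equation}
For $t\in[0,1]$, let $T^\pm_t$ be the Markov operator that resamples each coordinate according to $\mu_\pm$ with probability $1-t$. It multiplies $\chi_s^\pm$ by $t^{|s|}$.

\begin{lemma}\label{lem:upset}
Let $f$ be the indicator of an up-set $U$, let $f_\pm(s)$ be its coefficients in the bases $\chi_s^\pm$, and let $\Delta=\mu_+(U)-\mu_-(U)$. Then
\[
\sum_s\frac{(f_+(s)-f_-(s))^2}{1+\sigma_s/2}\le\Delta\le(1+2\delta+o(1))\frac{\Sigma(n,2r+1)}{2^n}.
\]
\end{lemma}

\begin{proof}
Since $\by$ and $\bz$ are independent given $\bx$, \eqref{eq:directed} gives
\[
\Gamma(t):=\E\big[(T_t^+f)(\by)f(\bz)\big]=\sum_st^{|s|}e^{-2\sigma_s}f_+(s)f_-(s).
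\]
We have $\Gamma(t)\le\mu_-(U)$ for all $t\in[0,1]$, with equality at $t=1$ because $\bz\subset\by$. Hence $\Gamma'(1)\ge0$, that is, $\sum_s\sigma_se^{-2\sigma_s}f_+(s)f_-(s)\ge0$. Put $c_s=(1+2\sigma_s)e^{-2\sigma_s}\le1$. By Parseval's identity,
\begin{align*}
\Delta=\mu_+(U)+\mu_-(U)-2\Gamma(1)&\ge\sum_s\big(f_+(s)^2+f_-(s)^2-2c_sf_+(s)f_-(s)\big)\\
&\ge\sum_s\frac{1+c_s}2\big(f_+(s)-f_-(s)\big)^2 .
\end{align*}
For the first inequality of the lemma, it remains to check that $(1+c_s)/2\ge1/(1+\sigma_s/2)$. This is equivalent to $(2-\sigma)e^{2\sigma}\le(1+2\sigma)(2+\sigma)$ for $\sigma=\sigma_s\ge0$, and indeed
\[
(2-\sigma)e^{2\sigma}=\sum_{j\ge0}\frac{2^{j-1}(4-j)}{j!}\sigma^j\le2+3\sigma+2\sigma^2+\frac23\sigma^3-\frac2{15}\sigma^5\le2+5\sigma+2\sigma^2,
\]
the last step holding because $\sigma^4-5\sigma^2+15>0$.

For the second inequality, note that $\mu_+(x)>\mu_-(x)$ exactly when $|x|>n/2$, so $\Delta$ is largest for the family of such sets. With $j=\lfloor n/2\rfloor$, Stirling's formula and $\eps n/2\le\lambda$ give
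\[
\Delta\le\int_{p_-}^{p_+}n\binom{n-1}jp^j(1-p)^{n-1-j}\,dp\le(1+o(1))\sqrt{\frac2{\pi n}}\int_{-\lambda}^{\lambda}e^{-2t^2/n}\,dt .
\]
Replacing $\lambda$ by $r$ reduces the last integral by a factor of at most $1+2\delta$. By Stirling's formula again, it turns the right side into $(1+o(1))\Sigma(n,2r+1)/2^n$.
\end{proof}

Our last lemma is a cruder estimate, needed only for an error term.

\begin{lemma}\label{lem:long}
For every function $\varphi$ on $2^{[n]}$,
\[
\big|\E\big[g(\bx)\varphi(\by)\one(|\by\setminus\bx|\ge R)\big]\big|=O(\sqrt{\kappa\alpha})\,\|\varphi\|_{L^2(\mu_+)}.
\]
The same holds with $\bz$, $\bx\setminus\bz$ and $\mu_-$ in place of $\by$, $\by\setminus\bx$ and $\mu_+$.
\end{lemma}

\begin{proof}
The second statement follows from the first by taking complements. For the first, let $\bx'$ be a conditionally independent copy of $\bx$ given $\by$. By Cauchy--Schwarz, it suffices to show that
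\begin{equation}\label{eq:pairs}
\Prob\big[\bx,\bx'\in A,\ |\by\setminus\bx|\ge R,\ |\by\setminus\bx'|\ge R\big]=O(\kappa\alpha).
\end{equation}
Given $\by$, each of its elements lies in $\bx$ with probability $1/(1+\eps)$. It follows, one coordinate at a time, that
\[
\Prob[\bx=a,\ \bx'=a']=2^{-n}(1+\eps)^{-n}\eps^{d(a,a')},
\]
and that, given this event, each element outside $a\cup a'$ lies in $\by$ independently with probability $\eps^2$.

By Lemma~\ref{lem:count} and $\eps\le6r/n$, the pairs with $d(a,a')\ge r$ contribute at most $\alpha L(1+\eps)^r/\binom{n+r}r\le e^{6M}\kappa\alpha$ to~\eqref{eq:pairs}.

For each $a$, there are at most $L$ sets $a'\in A$ with $\tau=d(a,a')<r$. For such a pair, the event in~\eqref{eq:pairs} forces $\by$ to contain at least $j=\lceil R-\tau/2\rceil\ge r/2$ elements outside $a\cup a'$. This has conditional probability at most $(en\eps^2/j)^j\le(12e\eps)^j$. As $\tau+j\ge R$ and $12e\eps\le200r/n<1$, these pairs contribute at most $\alpha L(200r/n)^{R}$. Finally, $\kappa\ge L(r/(2en))^r$, so this is at most
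\[
\kappa\alpha\,(400e)^r(200r/n)^{\delta r}=o(\kappa\alpha).\qedhere
\]
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The last assertion follows from the first: use Theorem~\ref{thm:fixed} when $r<r_0$ and $n$ is large, and~\eqref{eq:hamming} when $r<r_0$ and $n$ is bounded.

Suppose that the first assertion fails for some $\gamma$, so that there is a sequence of counterexamples with $r\to\infty$. If $r^2/n\to\infty$ along a subsequence, then $\Sigma(n,2r+1)=(1-o(1))2^n$ along it, contradicting~\eqref{eq:hamming}. So $r^2\le Mn$ for some $M$. Fix $\delta\in(0,1)$, and adopt the notation above. Put $G=\Sigma(n,2r+1)/2^n$, and note that $\lambda/\sqrt n=O(G)$.

At most $2^{n+1}\exp(-2n^{4/5})=o(2^nG/V(n,r))$ sets have size differing from $n/2$ by more than $n^{9/10}$, so we may discard these from $A$. Chebyshev's inequality then shows that, uniformly in $a\in A$,
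\begin{equation}\label{eq:short}
\Prob\big[|\by\setminus\bx|<R\mid\bx=a\big]+\Prob\big[|\bx\setminus\bz|<R\mid\bx=a\big]=o(1).
\end{equation}
Let $U$ be the up-set associated with $A$, let $f=\one_U$, and define
\[
\psi(x)=\E[f(\by)-f(\bz)\mid\bx=x]\in[0,1].
\]
If $\bx\in A$, then $f(\bz)=0$, and $f(\by)=1$ unless $\by=\bx$. Together with~\eqref{eq:short} and~\eqref{eq:directed}, this gives
\begin{equation}\label{eq:psi}
\langle g,\psi\rangle=(1-o(1))\alpha,\qquad\hat\psi(s)=e^{-\sigma_s}\big(f_+(s)-f_-(s)\big).
\end{equation}

Lemma~\ref{lem:gradient} concerns $k_s$ rather than $e^{-\sigma_s}$, so we filter out the high frequencies before applying it. Fix an integer $m\ge1$ and let $F(t)=1-(1-t)^m$. We estimate $\langle g,F(K)\psi\rangle$ in two ways. Below, $o(1)$ terms may depend on $m$, but the constants in $O(\cdot)$ do not.

For the upper bound, recall that $k_s\in[-\xi,1]$. On this interval $|F(t)|\le\min\{1,2^m|t|\}$, so
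\[
|F(k_s)|e^{-\sigma_s}\le|F(k_s)|(|k_s|+\xi)\le(1+2^m\xi)|k_s| .
\]
By Cauchy--Schwarz and Lemmas~\ref{lem:gradient} and~\ref{lem:upset},
\begin{equation}\label{eq:upper}
\langle g,F(K)\psi\rangle\le(1+o(1))\sum_s|k_s\hat g(s)|\,|f_+(s)-f_-(s)|\le\sqrt{(1+2\delta+o(1))\kappa\alpha G}.
\end{equation}

For the lower bound, note that $K$ and $P$ have norm at most $1$ on $L^\infty$, and that $K-P$ has norm at most $\xi$. Hence $\|F(K)\psi-F(P)\psi\|_\infty\le m2^m\xi=o(1)$, and~\eqref{eq:psi} gives
\[
\langle g,F(K)\psi\rangle=(1-o(1))\alpha-\langle g,(1-P)^m\psi\rangle .
\]
Let $\varphi_\pm=(1-T_\rho^\pm)^mf$, so that $\|\varphi_\pm\|_\infty\le2^m$. By~\eqref{eq:directed},
\[
\langle g,(1-P)^m\psi\rangle=\E[g(\bx)\varphi_+(\by)]-\E[g(\bx)\varphi_-(\bz)].
\]
By~\eqref{eq:short} and Lemma~\ref{lem:long}, the two terms on the right have absolute value at most $o(\alpha)+O(\sqrt{\kappa\alpha})\|\varphi_\pm\|_{L^2(\mu_\pm)}$.

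To bound these norms, we use the standard estimate for the total influence of a monotone Boolean function,
\[
\sum_s|s|f_\pm(s)^2=\sqrt{p_\pm(1-p_\pm)}\sum_if_\pm(\{i\})\le\sqrt n .
\]
Let $\eta_m=\sup_{\sigma>0}(1-e^{-\sigma})^{2m}/\sigma$. This tends to $0$ as $m\to\infty$, since the ratio is at most $\min\{1/\sigma,(1-e^{-\sigma})^{2m-1}\}$. Then
\[
\|\varphi_\pm\|_{L^2(\mu_\pm)}^2=\sum_s(1-e^{-\sigma_s})^{2m}f_\pm(s)^2\le\eta_m\log(1/\rho)\sqrt n=O(\eta_mG).
\]
Thus $\langle g,F(K)\psi\rangle\ge(1-o(1))\alpha-O(\sqrt{\eta_m\kappa\alpha G})$. Comparing this with~\eqref{eq:upper}, we obtain
\[
\alpha\le\big(\sqrt{1+2\delta}+O(\sqrt{\eta_m})+o(1)\big)^2\kappa G .
\]

Finally, $\binom{n+r}r\ge(1+r/n)^r\binom nr$ and $V(n,r)=(1+o(1))\binom nr$, so
\[
\kappa\le(1+o(1))e^{2\delta M}L/V(n,r).
\]
Choose $\delta$ so small that $(1+2\delta)e^{2\delta M}<1+\gamma$, and then choose $m$ large. For all large $r$ in our sequence, we get $|A|\le(1+\gamma)L\Sigma(n,2r+1)/V(n,r)$, a contradiction.
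\end{proof}

\section{Constructions}

It remains to give the two examples promised in the introduction. The first is a random construction with deletions, and the second adapts the Graham--Sloane construction~\cite{GS} of constant weight codes.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
For (i), let $V=V(n,r)$ and $\ell=\lceil r/2\rceil$. Select each set in the $\ell$ middle layers independently with probability $p=L/(16V)$. Then delete every selected set that is comparable to another selected set, or that lies in a ball of radius $r$ containing more than $L$ selected sets. What remains is an antichain and an $(r,L)$-packing.

Condition on a set $a$ being selected. The first reason for deletion can arise only if $\ell\ge2$, and then $r-\ell+1\ge2$. Since $\binom nj\le\frac r{n-r}\binom n{j+1}$ for $j<r$, it has probability at most
\[
pV(n,\ell-1)\le pV\Big(\frac r{n-r}\Big)^2\le\frac{4pV}n\le\frac14 .
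\]
The second has probability at most $V(epV/L)^L\le V4^{-L}\le1/V\le1/4$, because $V\le(n+1)^r\le2^L$. So the expected number of surviving sets is at least $p\Sigma(n,\ell)/2$, and $\Sigma(n,2r+1)\le5\Sigma(n,\ell)$.

For (ii), fix $\delta\in(0,1)$. Partition $[n]$ into $k-1$ classes, each of size $(2-\delta+o(1))L$, and label the classes by the non-zero residues modulo $k$. Call a set \emph{balanced} if it contains at most $L-2$ elements of each class and omits at most $L-2$ elements of each class. As $L/\log n\to\infty$, Hoeffding's inequality shows that all but $o(2^n/n)$ sets are balanced. Sort the balanced sets in the two middle layers by the sum of the labels of their elements, and let $A$ be a largest part. Then
\[
|A|\ge(2-o(1))\midb\Big/k=(4-2\delta-o(1))L\midb\Big/n ,
\]
and $A$ is an antichain because the labels are non-zero.

The members of $A$ at distance $1$ from a set $y$ all lie in one layer. Hence they all arise from $y$ by adding an element of one particular class, or all by deleting an element of one particular class. Since they are balanced, there are at most $L-1$ of them, so $A$ is a $(1,L)$-packing. Letting $\delta\to0$ slowly completes the proof.
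\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} M. Blaum and J. Bruck, \emph{Unordered error-correcting codes and their applications}, Proc. 22nd International Symposium on Fault-Tolerant Computing, IEEE, 1992.

\bibitem{GS} R. L. Graham and N. J. A. Sloane, \emph{Lower bounds for constant weight codes}, IEEE Trans. Inform. Theory \textbf{26} (1980), 37--43.

\bibitem{GHNS} B. Gunby, X. He, B. Narayanan and S. Spiro, \emph{Antichain codes}, Bull. Lond. Math. Soc. \textbf{55} (2023); arXiv:2212.08406.

\bibitem{Halasz} G. Hal\'asz, \emph{Estimates for the concentration function of combinatorial number theory and probability}, Period. Math. Hungar. \textbf{8} (1977), 197--211.

\bibitem{Hamilton} R. S. Hamilton, \emph{A matrix Harnack estimate for the heat equation}, Comm. Anal. Geom. \textbf{1} (1993), 113--126.

\bibitem{Johnson} S. M. Johnson, \emph{A new upper bound for error-correcting codes}, IRE Trans. Inform. Theory \textbf{8} (1962), 203--207.

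\bibitem{KLLM} P. Keevash, N. Lifshitz, E. Long and D. Minzer, \emph{Hypercontractivity for global functions and sharp thresholds}, arXiv:1906.05568.

\bibitem{Lifshitz} N. Lifshitz, \emph{Hypergraph removal lemmas via robust sharp threshold theorems}, arXiv:1804.00328.

\bibitem{MS} F. J. MacWilliams and N. J. A. Sloane, \emph{The theory of error-correcting codes}, North-Holland, 1977.

\bibitem{ODonnell} R. O'Donnell, \emph{Analysis of Boolean functions}, Cambridge University Press, 2014.

\bibitem{Sperner} E. Sperner, \emph{Ein Satz \"uber Untermengen einer endlichen Menge}, Math. Z. \textbf{27} (1928), 544--548.

\end{thebibliography}

\end{document}
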